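\documentclass[a4paper,UKenglish]{lipics-v2018}
\nolinenumbers
\usepackage{tcolorbox,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Log}{Log}

\title{Polynomial Divergence Bounds for Linear Recurrence Sequences with Repeated Roots}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\subjclass{Theory of computation: Logic and verification}
\keywords{Linear Recurrence Sequences, Divergence, Repeated Roots, Linear Forms in Logarithms}

\begin{document}
\maketitle

\begin{abstract}
We prove that a non-degenerate linear recurrence sequence with dominant modulus $\rho$ and at most three dominant roots, of any multiplicities, satisfies $|u_n|\ge\rho^n/n^d$ for all $n\ge N$, with $d$ and $N$ computable. If $\rho>1$, a bound of the same form holds for the distance from $u_n$ to every earlier term. Both results replace the superpolynomial losses in theorems of Mignotte, Shorey and Tijdeman (1984) by polynomial ones. We also obtain such a growth bound for every ultimately positive sequence whose dominant roots have total multiplicity at most seven.
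\end{abstract}

\section{Introduction}

The growth of a linear recurrence sequence (LRS) is a classical subject in number theory. It also underlies decision procedures for loop termination and for the long-run behaviour of Markov chains. An upper bound can be read off from the characteristic roots. A lower bound is harder, because one must show that the largest terms never come too close to cancelling. In this paper we show that, for a wide class of sequences with repeated roots, cancellation costs at most a polynomial factor.

We first fix some terminology. A non-zero \emph{algebraic} LRS $\uu=\langle u_n\rangle_{n\ge0}$ can be written as
\[
u_n=P_1(n)\gamma_1^n+\dots+P_k(n)\gamma_k^n ,
\]
where the \emph{characteristic roots} $\gamma_i$ are distinct non-zero algebraic numbers and the $P_i$ are non-zero polynomials with algebraic coefficients. The \emph{multiplicity} of $\gamma_i$ is $1+\deg P_i$, and the \emph{order} of $\uu$ is the sum of the multiplicities. The number $\rho=\max|\gamma_i|$ is the \emph{dominant modulus}, and the roots of modulus $\rho$ are \emph{dominant}. We call $\uu$ \emph{simple} if every multiplicity is $1$, and \emph{non-degenerate} if no quotient of two distinct roots is a root of unity.\footnote{Any LRS splits effectively into finitely many subsequences, each zero or non-degenerate. Our proofs use non-degeneracy only for the dominant roots.} A real LRS is \emph{ultimately positive} if $u_n\ge0$ for all large $n$, and it \emph{diverges} if $u_n\to+\infty$.

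The general lower bound is due to Evertse~\cite{Eve84} and to van der Poorten and Schlickewei~\cite{PS91}.

\begin{theorem}\label{thm:eps}
If $\uu$ is a non-degenerate algebraic LRS and $\varepsilon>0$, then $|u_n|\ge\rho^ne^{-\varepsilon n}$ for all sufficiently large $n$.
\end{theorem}

Preprints from December 2026, which build on announced proofs of Vojta's conjecture, make the threshold in Theorem~\ref{thm:eps} computable. They also decide the Skolem Problem, and Positivity for simple LRS; see~\cite{Bac26,HJ26,Kra26} and the concurrent work discussed there. The loss in the growth bounds of~\cite{Bac26,HJ26} is still exponential. We do not use these results.

Much sharper bounds come from Baker's theory when there are few dominant roots. The best that we know of are those of Mignotte, Shorey and Tijdeman~\cite{MST84}; see also Bilu's recent account of the method~\cite{Bil25}.

\begin{theorem}\label{thm:mst}
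Let $\uu$ be a non-degenerate algebraic LRS. There are computable $C$ and $N$ such that the following hold for all $m\ge N$.
\begin{enumerate}
\item If there are at most three dominant roots, then $|u_m|\ge\rho^m\exp(-C(\log m)^2)$.
\item If there are at most two dominant roots and $\rho>1$, then
$|u_m-u_n|\ge\rho^m\exp(-C(\log m)^2\log(n+2))$ for all $0\le n<m$.
\end{enumerate}
\end{theorem}

When the dominant roots are simple, one factor $\log m$ can be removed from each exponent. The first bound then takes the form $\rho^m/m^d$, but the second does not.

Almagor, Chapman, Hosseini, Ouaknine and Worrell~\cite{ACH18} singled out effective bounds of the form $\rho^n/n^d$ for divergent sequences with $\rho>1$, under the name \emph{divergence bounds}. They computed them, and decided divergence, for rational LRS of order at most $5$ and for simple ones of order at most $8$. At those orders, repeated dominant roots never nearly cancel in a divergent sequence. We deal with this kind of cancellation in general.

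\begin{tcolorbox}
\begin{quote}
Let $\uu$ be a non-degenerate algebraic LRS of any order. We can compute $d$ and $N$ such that, for all $m\ge N$:
\begin{itemize}
\item $|u_m|\ge\rho^m/m^d$, if there are at most three dominant roots;
\item $|u_m-u_n|\ge\rho^m/m^d$ for all $0\le n<m$, if moreover $\rho>1$;
\item $|u_m|\ge\rho^m/m^d$, if $\uu$ is ultimately positive and its dominant roots have total multiplicity at most $7$.
\end{itemize}
\end{quote}
\end{tcolorbox}

These are Theorems~\ref{thm:three}, \ref{thm:sep} and~\ref{thm:seven}. Theorem~\ref{thm:thin} gives a decidable condition, allowing any number of dominant roots, under which the first bound still holds. Some polynomial loss is unavoidable: by Dirichlet's theorem, $|\mathrm{Im}\,(3+4i)^n|\le\pi5^n/n$ infinitely often. A typical sequence not covered by earlier polynomial bounds is $n\,\mathrm{Im}\,(3+4i)^n-5^n$. The second item improves on earlier bounds even for simple sequences of order two.

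The extra logarithms in Theorem~\ref{thm:mst} have a single source. A near-cancellation forces a power $\lambda^n$ to be close to an algebraic number $\xi$ that depends on $n$ and has height of order $\log n$. Baker's theorem multiplies this height by $\log n$. We use the fact that $\xi$ is also polynomially close to a fixed number. For such targets the two quantities can be added instead of multiplied.

Our results do not settle the general problem. A polynomial bound for four dominant roots remains open, as do Positivity and Divergence at order $6$. We return to these in Section~\ref{sec:limits}.

\section{Preliminaries}

\subsection{Linear Recurrence Sequences}

Number the roots so that $\gamma_1,\dots,\gamma_t$ are the dominant ones, and write
\begin{equation}\label{eq:split}
\frac{u_n}{\rho^n}=\sum_{i=1}^tP_i(n)\Bigl(\frac{\gamma_i}{\rho}\Bigr)^n+r(n).
\end{equation}
One can compute $\epsilon>0$ and $N_0$ such that $|r(n)|<(1-\epsilon)^n$ for $n>N_0$. For a rational LRS of bounded order and binary size $\norm\uu$, this takes polynomial time, and $1/\epsilon$ and $N_0$ are at most $2^{\norm\uu^{O(1)}}$; see~\cite[Section~2.1]{ACH18}. Throughout, $\kappa=\max_{i\le t}\deg P_i$, and $a_i$ is the coefficient of $x^\kappa$ in $P_i(x)$.

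Put $\lambda_i=\gamma_i/\gamma_1$. Let $\TT$ be the group of all $z\in\CC^t$ with $|z_1|=\dots=|z_t|=1$ that satisfy every multiplicative relation satisfied by $(\lambda_1,\dots,\lambda_t)$. This is a computable semi-algebraic set~\cite{Mas88}. By Kronecker's theorem, every tail of the orbit $(\lambda_1^n,\dots,\lambda_t^n)$ is dense in $\TT$. The \emph{dominant form} of $\uu$ is
\[
F(x,z)=\sum_{i=1}^tP_i(x)z_i\qquad(x\in\RR,\ z\in\TT).
\]
The sum in~\eqref{eq:split} has modulus $|F(n,\lambda_1^n,\dots,\lambda_t^n)|$.

We use two known lemmas. The first is due to Braverman~\cite{Bra06}. The second combines the zero-dimensionality lemmas of Ouaknine and Worrell~\cite{OW14b}, which are restated in~\cite[Appendix~A]{ACH18}.

\begin{lemma}\label{lem:brav}
Let $\zeta_1,\dots,\zeta_m\ne1$, with $m\ge1$, be distinct numbers of modulus $1$, and let $c_1,\dots,c_m$ be non-zero. If $y_n=\sum c_i\zeta_i^n$ is real for all $n$, then $\liminf y_n<0$.
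\end{lemma}

\begin{lemma}\label{lem:zerodim}
Suppose that $\uu$ is real and non-degenerate, that $\gamma_1=\rho$, and that $t\le7$. If $x$ is real and no $P_i(x)$ with $i\le t$ vanishes, then the real function $F(x,\cdot)$ attains its minimum on $\TT$ at only finitely many points.
\end{lemma}

\subsection{Mathematical Tools}

\subparagraph*{Heights}
We write $h$ for the absolute logarithmic Weil height and $\Log$ for the principal logarithm. The following facts can be found in~\cite[Chapter~3]{Wal00}. We have $h(\alpha^n)=|n|h(\alpha)$, $h(\alpha\beta)\le h(\alpha)+h(\beta)$ and $h(\alpha+\beta)\le h(\alpha)+h(\beta)+\log2$. A root of a non-zero polynomial has height at most $\log2$ plus the sum of the heights of the coefficients. If $\alpha\ne0$ has degree at most $D$, then $\bigl|\log|\alpha|\bigr|\le Dh(\alpha)$, and so $|\Log\alpha|\le Dh(\alpha)+\pi$. If in addition $\alpha$ is not a root of unity, then $h(\alpha)$ exceeds a computable positive function of $D$.

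We also need Liouville's inequality. Let $f\in\ZZ[X_1,\dots,X_s]$ have degree at most $D_i$ in $X_i$, and let $\mathcal L$ be the sum of the moduli of its coefficients. If $\alpha_1,\dots,\alpha_s$ lie in a field of degree at most $D$ and $f(\alpha)\ne0$, then
\begin{equation}\label{eq:liouville}
\log|f(\alpha)|\ge-D\Bigl(\log\mathcal L+\sum_iD_ih(\alpha_i)\Bigr).
\end{equation}

\subparagraph*{Semi-Algebraic Sets}
The first-order theory of the reals is decidable, by Tarski's theorem. We use the following form of the \L{}ojasiewicz inequality~\cite[Proposition~2.6.2 and Theorem~2.6.6]{BCR98}.

\begin{lemma}\label{lem:loj}
Let $f,g$ be continuous semi-algebraic functions on a closed semi-algebraic set $X$, and suppose that $g$ vanishes wherever $f$ does. Then there are positive integers $C,p,q$ such that $|g(y)|^p\le C(1+\norm y^2)^q|f(y)|$ for all $y\in X$.
\end{lemma}

\section{Divergence}

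In Section~\ref{sec:moving} we bound the distance from $\lambda^n$ to a moving target. We apply this to three dominant roots in Section~\ref{sec:three}, and to a larger class in Section~\ref{sec:thin}. All implied constants are computable.

\subsection{Moving Targets}\label{sec:moving}

Our tool is the following estimate. Its proof is in Appendix~\ref{app:logs}.

\begin{theorem}\label{thm:logs}
For each $s\ge1$ there is a computable constant $c$ with the following property. Let $Q\ge2$, $B\ge3$ and $A_1,\dots,A_s\ge1$. Let $\ell_1,\dots,\ell_s\in\CC$ be such that the numbers $\alpha_i=e^{\ell_i}$ lie in a number field of degree at most $Q$, and
\[
h(\alpha_i)\le QA_i,\qquad|\ell_i|\le Qe^{-A_i}\qquad(1\le i\le s).
\]
If $b_1,\dots,b_s$ are integers with $|b_i|\le B$ and $\Lambda=b_1\ell_1+\dots+b_s\ell_s\ne0$, then
\[
\log|\Lambda|\ge-Q^c\,(\log B+A_1+\dots+A_s).
\]
\end{theorem}

A fixed logarithm satisfies the hypotheses with $A_i=1$. A varying one may have large height, provided that it is correspondingly small.

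The idea that small logarithms give better bounds is due to Shorey~\cite{Sho74}. It appears as the parameter $E$ in~\cite[Theorem~9.1]{Wal00}. There a single $E$ serves all the logarithms, so one fixed non-zero logarithm removes the gain. We need to mix fixed logarithms with small ones, and with small ones of different sizes.

\begin{proposition}\label{prop:moving}
For each $r\ge1$ there is a computable $c$ with the following property. Let $Q\ge2$ and $n\ge Q^c$. Let $\lambda,\xi_0,\dots,\xi_r$ be non-zero elements of a number field of degree at most $Q$, with $|\lambda|=1$, $1/Q\le h(\lambda)\le Q$ and $h(\xi_0)\le Q$. Suppose that for each $1\le j\le r$ there is $A_j\in[1,Q\log n]$ such that
\[
h(\xi_j/\xi_{j-1})\le QA_j\quad\text{and}\quad|\xi_j/\xi_{j-1}-1|\le e^{Q-A_j}.
\]
Then $|\lambda^n-\xi_r|\ge n^{-Q^c}$.
\end{proposition}

\begin{proof}
For $c$ large we have $h(\xi_r)\le Q+rQ^2\log n<n/Q\le h(\lambda^n)$, so $\lambda^n\ne\xi_r$. We may assume that $|\lambda^n-\xi_r|\le1/2$. Put $\eta_j=\Log(\xi_j/\xi_{j-1})$ and $\Lambda=\Log(\xi_r\lambda^{-n})$. Then $0<|\Lambda|\le2|\lambda^n-\xi_r|$, and
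\[
\Lambda=\Log\xi_0+\eta_1+\dots+\eta_r-n\Log\lambda+p\,i\pi
\]
for an integer $p$ with $|p|\le n+r+2$.

We apply Theorem~\ref{thm:logs} with a fixed power of $Q$ in place of $Q$. The logarithms $\Log\xi_0$, $\Log\lambda$ and $i\pi$ receive the parameter $1$. If $A_j\ge2Q+2$, then $|\eta_j|\le e^{-A_j/2}$, and $\eta_j$ receives the parameter $A_j/2$. Otherwise $h(e^{\eta_j})$ and $|\eta_j|$ are both $O(Q^3)$, and $\eta_j$ receives the parameter $1$. The parameters sum to $O(Q\log n)$, so $\log|\Lambda|\ge-Q^{O(1)}\log n$.
\end{proof}

\subsection{Three Dominant Roots}\label{sec:three}

In this section we prove the following theorem.

\begin{theorem}\label{thm:three}
Given a non-degenerate algebraic LRS $\uu$ with at most three dominant roots, one can compute $d$ and $N$ such that
\[
|u_n|\ge\rho^n/n^d\qquad\text{for all }n\ge N.
\]
For rational LRS of bounded order this takes polynomial time, with $d=\norm\uu^{O(1)}$ and $N=2^{\norm\uu^{O(1)}}$.
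\end{theorem}

As in~\cite{MST84}, we reduce a sum of three terms to a quadratic equation. We then follow the roots of this quadratic as its coefficients are perturbed.

\begin{lemma}\label{lem:three}
For each $r\ge1$ there is a computable $c$ with the following property. Let $Q\ge2$ and $n\ge Q^c$. Let $\KK\subset\CC$ be a number field of degree at most $Q$ that is closed under complex conjugation. Let $\lambda\in\KK$ satisfy $|\lambda|=1$ and $1/Q\le h(\lambda)\le Q$. Let $v^{(0)},\dots,v^{(r)}\in\KK^3$ be such that:
\begin{enumerate}
\item every entry has modulus at most $e^Q$, and the first two entries of each vector have modulus at least $e^{-Q}$;
\item the entries of $v^{(0)}$ have height at most $Q$;
\item for each $1\le j\le r$ there is $A_j\in[1,Q\log n]$ such that the entries of $v^{(j-1)}$ and $v^{(j)}$ have height at most $QA_j$, and corresponding entries differ by at most $e^{Q-A_j}$.
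\end{enumerate}
If $|z_1|=|z_2|=|z_3|=1$ and $z_1/z_2=\lambda^n$, then $\bigl|\sum_iv^{(r)}_iz_i\bigr|\ge n^{-Q^c}$.
\end{lemma}

\begin{proof}
For $v\in\KK^3$ with $v_1v_2\ne0$, define
\[
G_v(w)=w^2+\frac{|v_1|^2+|v_2|^2-|v_3|^2}{v_1\bar v_2}\,w+\frac{\bar v_1v_2}{v_1\bar v_2}.
\]
For $|w|=1$ we have $|v_1w+v_2|^2-|v_3|^2=v_1\bar v_2w^{-1}G_v(w)$. Hence
\begin{equation}\label{eq:quadratic}
\Bigl|\sum_iv_iz_i\Bigr|\ \ge\ \bigl||v_1\lambda^n+v_2|-|v_3|\bigr|\ \ge\ \frac{|v_1v_2|}{|v_1|+|v_2|+|v_3|}\,|G_v(\lambda^n)|.
\end{equation}

Write $G_j$ for $G_{v^{(j)}}$. Its coefficients are at most $e^{O(Q)}$ and its constant term has modulus $1$. So its roots and their reciprocals are at most $e^{O(Q)}$. The coefficients of $G_j-G_{j-1}$ are at most $e^{O(Q)-A_j}$.

Let $\xi_r$ be either root of $G_r$. For $j=r,\dots,1$ in turn, let $\xi_{j-1}$ be a root of $G_{j-1}$ nearest to $\xi_j$. Then
\[
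|\xi_j-\xi_{j-1}|^2\le|G_{j-1}(\xi_j)|=|(G_{j-1}-G_j)(\xi_j)|\le e^{O(Q)-A_j}.
\]
Also $h(\xi_0)=O(Q)$ and $h(\xi_j/\xi_{j-1})=O(QA_j)$. All the $\xi_j$ lie in an extension of $\KK$ of degree at most $2^{r+1}$. Thus Proposition~\ref{prop:moving} applies, with $O(Q)$ in place of $Q$ and $\max(1,A_j/2)$ in place of $A_j$. It gives $|\lambda^n-\xi_r|\ge n^{-Q^{O(1)}}$ for both roots of $G_r$. The lemma now follows from~\eqref{eq:quadratic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $z_i=(\gamma_i/\rho)^n$ and $v_i=P_i(n)/n^\kappa$ for $i\le t$. For $t<i\le3$ put $z_i=1$ and $v_i=a_i=0$. Then $v_i=a_i+O(1/n)$ and
\[
u_n/\rho^n=n^\kappa(v_1z_1+v_2z_2+v_3z_3)+r(n).
\]
We bound the sum in brackets from below.

\paragraph*{Case 1: exactly one $a_i$ is non-zero}
The sum has modulus at least $|a_i|/2$ for all large $n$.

\paragraph*{Case 2: at least two of the $a_i$ are non-zero}
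Renumber so that $a_1a_2\ne0$, and let $\lambda=\gamma_1/\gamma_2$. This number is not a root of unity, so $h(\lambda)>0$. Let $\KK$ be generated by the dominant roots, the coefficients of their polynomials, and the complex conjugates of all these. Apply Lemma~\ref{lem:three} with
\[
r=1,\qquad v^{(0)}=(a_1,a_2,a_3),\qquad v^{(1)}=(v_1,v_2,v_3),\qquad A_1=\log n.
\]
The entries of $v^{(1)}$ have height $O(\log n)$. So the hypotheses hold for all large $n$, with a computable $Q$ that does not depend on $n$. The sum therefore has modulus at least $n^{-Q^c}$.

\medskip
In both cases $r(n)$ is eventually less than half of the lower bound, which gives $d$ and $N$.

Now let $\uu$ be rational and of bounded order. The degree of $\KK$ and $1/h(\lambda)$ are then bounded. The roots and, by Cramer's rule, the coefficients of the $P_i$ have height $\norm\uu^{O(1)}$. So the non-zero ones have moduli between $2^{-\norm\uu^{O(1)}}$ and $2^{\norm\uu^{O(1)}}$. We may therefore take $Q=\norm\uu^{O(1)}$, and each condition ``$n$ is large'' above holds for $n\ge2^{\norm\uu^{O(1)}}$. The same is true of the comparison with $r(n)$, by the bounds on $\epsilon$ and $N_0$. Both $d$ and $N$ are thus given by fixed formulas in $\norm\uu$.
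\end{proof}

\subsection{More Dominant Roots}\label{sec:thin}

Call $\uu$ \emph{thin} if $F(x,\cdot)$ has only finitely many zeros on $\TT$ for every sufficiently large real $x$. A semi-algebraic subset of $\TT$ is infinite exactly when one of its coordinate projections contains an arc. So thinness is expressed by a first-order sentence, and it is decidable.

\begin{theorem}\label{thm:thin}
Given a thin non-degenerate algebraic LRS, one can compute $d$ and $N$ such that $|u_n|\ge\rho^n/n^d$ for all $n\ge N$.
\end{theorem}

We first treat polynomials in $n$ and a single power.

\begin{lemma}\label{lem:rankone}
Let $\lambda$ be an algebraic number of modulus $1$ that is not a root of unity, and let $G\in\overline\QQ[x,w]$ be non-zero. One can compute $d$ and $N$ such that $|G(n,\lambda^n)|\ge n^{-d}$ for all $n\ge N$.
\end{lemma}

\begin{proof}
For large $n$ we can write $G(n,w)=b(n)\prod_\xi(w-\xi)$, where $b$ is a fixed non-zero polynomial. The roots $\xi$ have bounded degree and height $O(\log n)$. It suffices to bound each $|\lambda^n-\xi|$ from below, and we may assume that this distance is at most $1/2$. Then $1/2\le|\xi|\le3/2$.

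Let $g(w)\ne0$ be the coefficient of the highest power of $x$ in $G$. From $G(n,\xi)=0$ we get $g(\xi)=O(1/n)$. For large $n$ this forces $g$ to have degree $\delta\ge1$, and to have a root $\xi_0$ with $|\xi-\xi_0|=O(n^{-1/\delta})$. In particular $|\xi_0|\ge1/4$. Now apply Proposition~\ref{prop:moving} with $r=1$, $\xi_1=\xi$ and $A_1=(\log n)/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By Theorem~\ref{thm:three} we may assume that $t\ge2$. Choose an integer $x_0\ge2$ such that $F(x,\cdot)$ has finitely many zeros for all $x\ge x_0$, and put $X=[x_0,\infty)\times\TT$.

Consider the set $\{(x,z_2):(x,z)\in X,\ F(x,z)=0\}$. It is a semi-algebraic subset of the cylinder $\RR\times\{|w|=1\}$, defined over the real algebraic numbers. Its fibres over $x$ are finite, so it has dimension at most $1$. Hence some polynomial in $x$, $\mathrm{Re}\,w$ and $\mathrm{Im}\,w$ with algebraic coefficients vanishes on this set but not on the whole cylinder. Substituting $\bar w=1/w$ and clearing denominators gives a non-zero $G\in\overline\QQ[x,w]$ such that $G(x,z_2)=0$ at every zero of $F$ in $X$.

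Apply Lemma~\ref{lem:loj} to $|F|$ and $|G|$. Since $\TT$ is bounded and $x\ge2$, there are positive integers $p,q$ with
\begin{equation}\label{eq:loj}
|G(x,z_2)|^p\le x^q|F(x,z)|\qquad\text{for all }(x,z)\in X.
\end{equation}
For given $x_0$, $G$, $p$ and $q$, the truth of~\eqref{eq:loj} is decidable. So a suitable choice with $G\ne0$ can be found by enumeration.

Evaluate~\eqref{eq:loj} at $(n,\lambda_1^n,\dots,\lambda_t^n)$ and apply Lemma~\ref{lem:rankone} to $\lambda_2$. This bounds the sum in~\eqref{eq:split} from below by a power of $1/n$, and $r(n)$ is eventually less than half of that bound.
\end{proof}

\begin{corollary}\label{cor:thin}
A non-degenerate algebraic LRS is thin, so that Theorem~\ref{thm:thin} applies, in each of the following cases. The multiplicities are arbitrary.
\begin{enumerate}
\item The quotients of the dominant roots generate a group of rank at most $1$.
\item The sequence is real, $\gamma_1=\rho$, $t\le7$, and $F(x,\cdot)\ge0$ on $\TT$ for all large $x$.
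\end{enumerate}
\end{corollary}

\begin{proof}
Take $x$ so large that no $P_i(x)$ vanishes. In the first case $\TT$ is finite or is a finite union of cosets of a circle. By non-degeneracy, the coordinates $z_i$ restrict to distinct characters of that circle. On each coset, $F(x,\cdot)$ is therefore a non-zero Laurent polynomial in one variable. In the second case every zero of $F(x,\cdot)$ is a minimum, and Lemma~\ref{lem:zerodim} applies.
\end{proof}

\section{Separation and Ultimate Positivity}

\subsection{The Distance between Terms}

The next theorem sharpens the second part of Theorem~\ref{thm:mst} and extends it to three dominant roots. The target now moves at two different scales, so we use Lemma~\ref{lem:three} with $r=2$.

\begin{theorem}\label{thm:sep}
Given a non-degenerate algebraic LRS with at most three dominant roots and $\rho>1$, one can compute $d$ and $N$ such that
\[
|u_m-u_n|\ge\rho^m/m^d\qquad\text{whenever }m\ge N\text{ and }0\le n<m.
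\]
\end{theorem}

\begin{proof}
Constants in this proof depend only on $\uu$. Let $m$ be large and put $k=m-n\ge1$. We have $|u_n|\le\rho^{m-k}m^{O(1)}$, and $|u_m|\ge\rho^m/m^{O(1)}$ by Theorem~\ref{thm:three}. So there is a constant $C$ such that $|u_n|\le|u_m|/2$ whenever $k\ge C\log m$. In that range the claim follows.

Assume now that $k<C\log m$. As before, put $z_i=(\gamma_i/\rho)^m$ and pad with zero terms if $t<3$. Then
\[
\frac{u_m-u_n}{\rho^m}=m^\kappa\sum_{i=1}^3v_i^{(2)}z_i+O\bigl((1-\epsilon)^{m/2}\bigr),
\qquad
v_i^{(2)}=\frac{P_i(m)-P_i(m-k)\gamma_i^{-k}}{m^\kappa}.
\]
Define $v_i^{(0)}=a_i$ and $v_i^{(1)}=a_i(1-\gamma_i^{-k})$. We have
\[
|v_i^{(1)}|\ge(1-1/\rho)|a_i|,\qquad
v_i^{(1)}-v_i^{(0)}=O(\rho^{-k}),\qquad
v_i^{(2)}-v_i^{(1)}=O(k/m)=O(m^{-1/2}).
\]
The entries of $v^{(1)}$ have height $O(k)$. The entries of both $v^{(1)}$ and $v^{(2)}$ have height $O(\log m)$.

If exactly one $a_i$ is non-zero, then $|\sum_iv_i^{(2)}z_i|$ is bounded below by a positive constant. Otherwise renumber so that $a_1a_2\ne0$. Lemma~\ref{lem:three} then applies at the index $m$, with $\lambda=\gamma_1/\gamma_2$, $r=2$,
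\[
A_1=\max(1,k\log\rho),\qquad A_2=\tfrac12\log m,
\]
and a constant $Q$ that depends on neither $m$ nor $k$. It gives $|\sum_iv_i^{(2)}z_i|\ge m^{-Q^c}$. In both cases the exponentially small error is negligible for large $m$.
\end{proof}

\subsection{Ultimately Positive Sequences}

\begin{theorem}\label{thm:seven}
Given an ultimately positive non-degenerate real algebraic LRS whose dominant roots have total multiplicity at most $7$, one can compute $d$ and $N$ such that $|u_n|\ge\rho^n/n^d$ for all $n\ge N$. In particular, $u_n\ge\rho^n/n^d$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
The real sequence $y_n=\sum_{i\le t}a_i(\gamma_i/\rho)^n$ satisfies $u_n/(n^\kappa\rho^n)=y_n+o(1)$, so $\liminf y_n\ge0$. By Lemma~\ref{lem:brav}, $\rho$ is a root of multiplicity $\kappa+1$. Number it $\gamma_1$. Non-degeneracy excludes $-\rho$, so the other dominant roots come in conjugate pairs. There are three cases.

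$\bullet$ No other dominant root has multiplicity $\kappa+1$. Then $F(x,\cdot)$ has no zeros for large $x$, and $\uu$ is thin.

$\bullet$ Some conjugate pair has multiplicity $\kappa+1\ge2$. This pair and $\rho$ have total multiplicity at least $6$, which leaves no room for a second pair. So Theorem~\ref{thm:three} applies.

$\bullet$ We have $\kappa=0$. Then $F$ does not depend on $x$. Every tail of the orbit is dense in $\TT$ and $\liminf y_n\ge0$, so $F\ge0$ on $\TT$. Hence $\uu$ is thin by Corollary~\ref{cor:thin}.

The first and third cases follow from Theorem~\ref{thm:thin}.
\end{proof}

The theorem covers every divergent non-degenerate rational LRS of order at most $7$. When $\rho>1$ it also covers inhomogeneous recurrences of order at most $7$, since homogenisation only adds the non-dominant root $1$.

\subsection{Remaining Cases}\label{sec:limits}

The computable threshold in Theorem~\ref{thm:seven} concerns $|u_n|$. It does not locate the last negative term. Deciding Ultimate Positivity or Divergence at order $6$ would yield an algorithm for the Lagrange constants of certain transcendental numbers~\cite{OW14a,ACH18}, and our method gives no such algorithm.

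The method also stops when the dominant form vanishes on a curve that is not a union of cosets. This already happens with four simple dominant roots. An example, discussed in~\cite{HJ26}, is
\[
w_n=\alpha^n+\bar\alpha^n+2\beta^n+2\bar\beta^n,\qquad\alpha=-4+7i,\quad\beta=8+i.
\]
We know of no polynomial lower bound for $|w_n|/65^{n/2}$, even an ineffective one. The sequence $w_n^2$ is non-negative and has order $9$. So the number $7$ in Theorem~\ref{thm:seven} cannot be raised to $9$ without settling this example.

\appendix
\section{Complete Proof of Theorem~\ref{thm:logs}}\label{app:logs}

We use Laurent's interpolation determinants, in the form with one exponential and one derivative that Waldschmidt develops in~\cite[Chapter~9]{Wal00}. The basis of polynomials is Fel'dman's, in Matveev's block form. What differs from~\cite{Wal00} is that each variable has its own degree and its own order of Taylor truncation, both inversely proportional to $A_i$.

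\subsection{Auxiliary Results}

Let $U\subseteq\CC^s$ be a linear subspace. Call $I\subseteq\{1,\dots,s\}$ a \emph{basis} for $U$ if projection to the coordinates in $I$ is an isomorphism $U\to\CC^I$. For $b\in\CC^s$, write $\partial=\sum_ib_i\,\partial/\partial X_i$.

\begin{lemma}[Philippon's zero estimate]\label{lem:zero}
Let $G=\CC^s\times\CC^\times$, let $b\ne0$, and let $J_1,\dots,J_s,K,S$ be positive integers. Let $\Sigma\subset G$ be a finite set containing the identity. Suppose that a non-zero $P\in\CC[X_1,\dots,X_s,Y]$ has degree at most $J_i$ in $X_i$ and at most $K$ in $Y$. Suppose also that $\partial^\sigma P$ vanishes at all sums of $s+1$ elements of $\Sigma$, for $0\le\sigma\le(s+1)S$.

Then there is a subgroup $G'=U\times T\ne G$, where $U$ is a linear subspace and $T$ is $\{1\}$ or $\CC^\times$, such that for every basis $I$ for $U$,
\begin{equation}\label{eq:zero}
S^\omega\cdot\#\bigl((\Sigma+G')/G'\bigr)\le(s+1)!\,K\prod_{i\notin I}J_i .
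\end{equation}
Here $\omega=0$ if $b\in U$, and $\omega=1$ otherwise.
\end{lemma}

This is~\cite[Th\'eor\`eme~2.1]{Phi86} for $\GG_a^s\times\GG_m\subset(\mathbb P^1)^{s+1}$ and the one-parameter subgroup with direction $(b,0)$. In Philippon's notation, we have used that $H(G;J_1,\dots,J_s,K)=(s+1)!\,K\prod_iJ_i$ and that $H(G';J_1,\dots,J_s,K)\ge\prod_{i\in I}J_i$.

Next fix an integer $L\ge1$, and put $d_L=\mathrm{lcm}(1,\dots,L)\le e^{2L}$. For an integer $\tau=qL+r$ with $q\ge0$ and $0\le r<L$, define
\[
\Delta(z;\tau)=\binom zL^q\binom zr .
\]
This is a polynomial of degree $\tau$.

\begin{lemma}\label{lem:feldman}
For $z\in\CC$ we have $|\Delta(z;\tau)|\le e^{\tau+L}(1+|z|/L)^\tau$. For $a\in\ZZ$ we have $\Delta(a+d_Lt;\tau)\in\ZZ[t]$.
\end{lemma}

\begin{proof}
For $r\le L$ we have $|\binom zr|\le(|z|+L)^r/r!\le e^L(1+|z|/L)^r$. Multiplying $q+1$ such bounds gives the first claim. For the second, use
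\[
\binom{a+y}r=\sum_{k=0}^r\binom a{r-k}\binom yk,\qquad
\binom yk=\frac yk\prod_{l=1}^{k-1}\Bigl(\frac yl-1\Bigr)\quad(k\ge1),
\]
and put $y=d_Lt$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:logs}}

We argue by induction on $s$. Implied constants depend only on $s$. Let $R=\lceil c_0Q^3\rceil$, where $c_0\ge e(s+2)$ is a large constant depending only on $s$, to be fixed in Case~1. Define
\[
L=\Bigl\lceil\log B+\sum_iA_i\Bigr\rceil,\qquad K=2(R+2)^s,\qquad S=K^{s+2},\qquad H=SL,
\]
\[
J_i=\Bigl\lfloor\frac H{A_i}\Bigr\rfloor,\qquad N_i=\Bigl\lfloor\frac H{KA_i}\Bigr\rfloor .
\]
Then $K>(s+1)!$. Since $A_i\le L$, we also have
\begin{equation}\label{eq:params}
N_i\ge K^{s+1},\qquad J_i\le K(N_i+1),\qquad\frac H{KA_i}<N_i+1\le\frac{2H}{KA_i}.
\end{equation}

For $a\in\ZZ^s$ write $\alpha^a=\prod_i\alpha_i^{a_i}$. For an entire function $f$ on $\CC^s$, let $\phi_{a,\sigma}(f)$ be the coefficient of $t^\sigma$ in $f(a+tb)$, where $b=(b_1,\dots,b_s)$. For $\tau=(\tau_1,\dots,\tau_s)$ put $\Delta_\tau(x)=\prod_i\Delta(x_i;\tau_i)$. Consider the matrix with entries
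\[
\phi_{a,\sigma}(\Delta_\tau)\,\alpha^{ja}.
\]
Its rows are indexed by the pairs $(a,\sigma)$ with $0\le a_i\le(s+1)N_i$ and $0\le\sigma\le(s+1)S$. Its columns are indexed by the pairs $(\tau,j)$ with $0\le\tau_i\le J_i$ and $0\le j\le K$. The number of columns is $M=(K+1)\prod_i(J_i+1)$, and $\log M=O(H)$.

\paragraph*{Case 1: the matrix has rank $M$}

Let $\mathcal D$ be a non-zero $M\times M$ minor. We assume that $|\Lambda|\le e^{-RH}$ and derive a contradiction.

When $|t|=1/B$, the point $a+tb$ lies in the polydisc $\mathcal P=\{x:|x_i|\le(s+2)N_i\}$. Since $B^\sigma\le e^{(s+1)H}$, Cauchy's inequality gives
\begin{equation}\label{eq:cauchy}
|\phi_{a,\sigma}(f)|\le e^{(s+1)H}\max_{|t|=1/B}|f(a+tb)|.
\end{equation}
We have $N_i/L\le K^{s+1}$ and $J_i+L\le2H$. So Lemma~\ref{lem:feldman} shows that
\begin{equation}\label{eq:delta}
|\Delta_\tau(x)|\le e^{O(H\log K)}\qquad(x\in\mathcal P).
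\end{equation}

\emph{Lower bound.} By Lemma~\ref{lem:feldman}, each $d_L^\sigma\phi_{a,\sigma}(\Delta_\tau)$ is an integer, and $d_L^\sigma\le e^{O(H)}$. Multiply row $(a,\sigma)$ of the minor by $d_L^\sigma$. The resulting determinant is a polynomial in $\alpha_1,\dots,\alpha_s$ with integer coefficients. Its degree in $\alpha_i$ is at most $MK(s+1)N_i\le(s+1)MH/A_i$. By~\eqref{eq:cauchy} and~\eqref{eq:delta}, the moduli of its coefficients sum to at most $M!\,e^{O(MH\log K)}$. Liouville's inequality~\eqref{eq:liouville} and the bound $h(\alpha_i)\le QA_i$ now give
\begin{equation}\label{eq:lower}
\log|\mathcal D|\ge-O(Q^2MH\log K).
\end{equation}

\emph{Upper bound.} Let $m_i=\lfloor RH/A_i\rfloor+1$, and define
\[
e_i(y)=\sum_{k<m_i}\frac{y^k}{k!},\qquad E_j(x)=\prod_ie_i(j\ell_ix_i).
\]
For $x\in\mathcal P$ and $0\le j\le K$, the number $y=j\ell_ix_i$ satisfies
\[
|y|\le(s+2)QH\,e^{-A_i}/A_i .
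\]
This is where the smallness of $\ell_i$ is used. As $R\ge e(s+2)Q$, it follows that $e|y|/m_i\le e^{-A_i}$. Hence
\[
|e^y-e_i(y)|\le e^{|y|}\Bigl(\frac{e|y|}{m_i}\Bigr)^{m_i}\le e^{|y|-A_im_i}\le e^{-RH+O(QH)}.
\]
Both $e^y$ and $e_i(y)$ have modulus at most $e^{O(QH)}$. So on $\mathcal P$, the polynomial $E_j(x)$ differs from $\exp(j\sum_i\ell_ix_i)$ by at most $e^{-RH+O(QH)}$.

At $x=a+tb$ this exponential equals $\alpha^{ja}e^{j\Lambda t}$. For $|t|=1/B$ we have $|j\Lambda t|\le Ke^{-RH}\le1$, and $|\alpha^{ja}|\le e^{O(QH)}$. Therefore
\[
|\alpha^{ja}-E_j(a+tb)|\le e^{-RH+O(QH)}\qquad(|t|=1/B).
\]
Apply~\eqref{eq:cauchy} to $f=\Delta_\tau\cdot(\alpha^{ja}-E_j)$ and to $f=\Delta_\tau E_j$. We obtain
\[
\phi_{a,\sigma}(\Delta_\tau)\,\alpha^{ja}=\phi_{a,\sigma}(\Delta_\tau E_j)+\text{error},
\]
where the main term is at most $e^{O(QH\log K)}$ and the error is at most $e^{-RH+O(QH\log K)}$.

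Every polynomial $\Delta_\tau E_j$ has degree at most $(R+1)H/A_i$ in $x_i$. These polynomials therefore span a space of dimension at most
\[
\prod_i\Bigl(\frac{(R+1)H}{A_i}+1\Bigr)\le(R+2)^s\prod_i(J_i+1)\le\frac M2 .
\]
The $\phi_{a,\sigma}$ are linear, so the matrix of main terms has rank at most $M/2$. Split each column of $\mathcal D$ into its main term and its error, and expand. Of the $2^M$ resulting determinants, only those with at least $M/2$ error columns can be non-zero. Thus
\begin{equation}\label{eq:upper}
\log|\mathcal D|\le-\tfrac12RMH+O(QMH\log K).
\end{equation}

Comparing~\eqref{eq:lower} and~\eqref{eq:upper} gives $R=O(Q^2\log K)=O(R^{2/3}\log R)$. This is false if $c_0$ is large enough in terms of $s$, and we fix $c_0$ accordingly. Hence $\log|\Lambda|>-RH=-RSL$. Since $RS=Q^{O(1)}$, this is the required bound.

\paragraph*{Case 2: the matrix has rank less than $M$}

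A linear relation between the columns gives a non-zero polynomial
\[
P=\sum_{\tau,j}p_{\tau,j}\Delta_\tau(X)Y^j
\]
such that $\partial^\sigma P(a,\alpha^a)=0$ for every row $(a,\sigma)$. Let $\mathcal B=\{a\in\ZZ^s:0\le a_i\le N_i\}$. Apply Lemma~\ref{lem:zero} with $\Sigma=\{(a,\alpha^a):a\in\mathcal B\}$ to obtain $G'=U\times T$.

Let $\nu$ be the number of classes modulo $U$ that meet $\mathcal B$. Then $\nu\le\#((\Sigma+G')/G')$. For any basis $I$, the points of $\mathcal B$ whose coordinates in $I$ are zero lie in distinct classes. Together with~\eqref{eq:zero} and~\eqref{eq:params}, this gives
\begin{equation}\label{eq:classes}
\prod_{i\notin I}(N_i+1)\ \le\ \nu\ \le\ S^{-\omega}(s+1)!\,K^{1+s-\dim U}\prod_{i\notin I}(N_i+1).
\end{equation}
If $\omega=1$, this implies $K^{s+2}\le(s+1)!\,K^{s+1}$, which is false. So $b\in U$, and in particular $U\ne0$.

$\bullet$ Suppose that $U=\CC^s$. Then $T=\{1\}$, and~\eqref{eq:zero} says that $\alpha^a$ takes at most $(s+1)!\,K\le K^2$ values on $\mathcal B$. As $N_i\ge K^2$, each $\alpha_i$ is a root of unity of order at most $K^2$. So $\Lambda/(2\pi i)$ is a non-zero rational number with denominator at most $K^{2s}$, and the required bound follows. This completes the proof for $s=1$.

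$\bullet$ Suppose that $U\ne\CC^s$. We find a small integer relation between the $b_i$ and use it to eliminate one logarithm. Put $Z=K^{s+1}$. By~\eqref{eq:classes}, every basis $I$ satisfies
\begin{equation}\label{eq:classes2}
\prod_{i\notin I}(N_i+1)\le\nu<Z\prod_{i\notin I}(N_i+1).
\end{equation}
Choose $I$ so that the corresponding Pl\"ucker coordinate of $U$ has maximal modulus, and choose $k\notin I$. On $U$ we have a relation
\[
x_k=\sum_{i\in I}\theta_ix_i .
\]
By Cramer's rule, $|\theta_i|\le1$. Moreover, if $\theta_i\ne0$, then $(I\setminus\{i\})\cup\{k\}$ is also a basis. Applying~\eqref{eq:classes2} to both bases shows that the ratio $(N_i+1)/(N_k+1)$ lies between $1/Z$ and $Z$. By~\eqref{eq:params},
\begin{equation}\label{eq:comparable}
\max(A_i,A_k)\le2Z\min(A_i,A_k)\qquad\text{whenever }\theta_i\ne0.
\end{equation}

Next we show that each $\theta_i$ is rational. Fix $i\in I$, and consider the points $a\in\mathcal B$ with $a_i<Z$ and $a_l=0$ for all $l\in I\setminus\{i\}$. Since $N_i\ge Z$, there are $Z\prod_{l\notin I}(N_l+1)>\nu$ of them. So two of them differ by a non-zero vector $v\in U\cap\ZZ^s$. This vector vanishes on $I\setminus\{i\}$, so $0<|v_i|<Z$ and $\theta_i=v_k/v_i$.

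Hence there is a positive integer $q\le Z^s$ such that every $q_i=q\theta_i$ is an integer, with $|q_i|\le q$. Put $q_i=0$ for $i\notin I$. Since $b\in U$, we have $qb_k=\sum_{i\ne k}q_ib_i$, and therefore
\[
q\Lambda=\sum_{i\ne k}b_i\ell_i',\qquad\text{where }\ell_i'=q\ell_i+q_i\ell_k .
\]
Let $A_i'=\min(A_i,A_k)$ if $q_i\ne0$, and $A_i'=A_i$ otherwise. The numbers $e^{\ell_i'}$ lie in the same field as the $\alpha_i$. By~\eqref{eq:comparable}, with $Q'=3Z^{s+1}Q$,
\[
h(e^{\ell_i'})\le Q'A_i'\qquad\text{and}\qquad|\ell_i'|\le Q'e^{-A_i'}.
\]
The induction hypothesis thus applies to the non-zero form $q\Lambda$ in $s-1$ logarithms. Since $Q'$ and $q$ are $Q^{O(1)}$ and $\sum_{i\ne k}A_i'\le\sum_iA_i$, it gives
\[
\log|\Lambda|\ge-Q^{O(1)}\Bigl(\log B+\sum_iA_i\Bigr).
\]
This completes the proof of Theorem~\ref{thm:logs}. \qed

\end{document}
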